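\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,booktabs,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcolumntype{M}[1]{>{\centering\arraybackslash}m{#1\linewidth}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sstr}{sstr}
\DeclareMathOperator{\dist}{dist}

\title{Orthants, Graph Orientations, and Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kozma and Moran proved that the orientations of a graph which admit an $s$-$t$ flow of a given size form a shattering-extremal system, and that they are exactly as many as the subgraphs which admit such a flow. They proved the same for $s$-$t$ distance.

We derive these results, for arbitrary real capacities and lengths, from one fact with a one-paragraph proof: a convex set meets as many closed orthants as coordinate subspaces. Neither the Sandwich Theorem nor the max-flow min-cut theorem is used. We also give an independent proof of the counting identities by an explicit bijection, which orients all the edges at once.
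\end{abstract}

\section{Introduction}\label{sec:intro}

The classical theorems of Robbins~\cite{robbins} and Nash-Williams~\cite{nw} decide whether a well-connected orientation exists by looking at the undirected graph. Kozma and Moran~\cite{km} showed that the undirected graph also controls \emph{how many} such orientations there are, and that for flows and distances it gives the exact number. We give a short proof of this theorem, which consists of the following statements. Let $G$ be a graph with vertices $s\ne t$, and with nonnegative real capacities and lengths on its edges.

\begin{enumerate}[(i)]
\item For every $w\in\R$:

\begin{tabular}{M{.40}cM{.40}}
the number of orientations with an $s$-$t$ flow of size at least $w$ & $=$ & the number of subgraphs with an $s$-$t$ flow of size at least $w$.
\end{tabular}

\item For every $d\in\R$:

\begin{tabular}{M{.40}cM{.40}}
the number of orientations with $s$-$t$ distance at most $d$ & $=$ & the number of subgraphs with $s$-$t$ distance at most $d$.
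\end{tabular}

\item Both systems of orientations are \emph{shattering-extremal}. Each shatters, and strongly shatters, exactly those sets of edges whose deletion leaves a subgraph with the property in question.
\end{enumerate}

The idea is to record a flow as a vector with one signed coordinate per edge. The flows then form a convex set $K$. An orientation prescribes the signs of the coordinates, so it is an \emph{orthant}. A subgraph forces some coordinates to vanish, so it is a \emph{coordinate subspace}. Thus (i) says that $K$ meets equally many sets of the two kinds. This holds for every convex set, because it holds for an interval (Theorem~\ref{thm:count}). Another convex set gives (ii), and the same count, applied to a projection of $K$, gives (iii). The whole proof is in \S\S\,\ref{sec:count}--\ref{sec:distance}; the later parts are not needed for it.

The original proof~\cite{km} bounds the size of a system from both sides by the Sandwich Theorem~\cite{pajor,br,dress}. It then shows that the bounds coincide, using max-flow min-cut for flows and vertex potentials for distances. The closest earlier work is that of Elmaleh and Feldheim~\cite{ef}, who give an efficient bijection for unit capacities and integer demands. They treat one edge at a time, and they average two flows that cross an edge in opposite directions. Both ideas are present in our proof. Comparison one edge at a time goes back at least to McDiarmid~\cite{mcd}, and Bernardi and Fang~\cite{bf} use it for reachability constraints.

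On the geometric side, Lawrence~\cite{law} proved that the closed orthants met by a convex set form a shattering-extremal system; see~\cite{bcdk} for a recent account. Theorem~\ref{thm:count} can be deduced from his work and the Sandwich Theorem, and we do not claim its statement as new. Our contribution is to recognize the flow and distance systems as systems of Lawrence's kind, and to reverse the usual order of the argument: the count comes first, directly, and extremality follows from it. The proofs are compared in \S\,\ref{sec:discussion}.

\paragraph{Terminology.}
Shattering-extremal systems are also called \emph{lopsided} or \emph{ample}. We keep the name used in~\cite{km}, abbreviated $SE$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $E$ is a finite set of size $m$.

\subsection{Systems and shattering}

A \emph{system} is a set $\s\subseteq\{-1,1\}^E$. It \emph{shatters} $X\subseteq E$ if every sign vector on $X$ extends to a member of $\s$. It \emph{strongly shatters} $X$ if some sign vector on $E-X$ has all of its extensions in $\s$. The families of these sets are denoted $\str(\s)$ and $\sstr(\s)$. Always $\sstr(\s)\subseteq\str(\s)$, and $\s$ is $SE$ if the two are equal.

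\subsection{Orthants and subspaces}\label{sec:count}

The \emph{orthant} of $\sigma\in\{-1,1\}^E$ and the \emph{coordinate subspace} of $Y\subseteq E$ are
\[
O_\sigma=\{x\in\R^E : \sigma_ex_e\ge0 \text{ for all } e\},\qquad
L_Y=\{x\in\R^E : x_e=0 \text{ for all } e\notin Y\}.
\]
There are $2^m$ of each. Note that orthants are closed.

\begin{theorem}[Orthant count]\label{thm:count}
Every set $K\subseteq\R^E$ meets at least as many orthants as coordinate subspaces. If $K$ is convex, the two numbers are equal.
\end{theorem}

\begin{proof}
Number the coordinates $1,\dots,m$. Let $N_i$ count the products $A_1\times\dots\times A_m$ that meet $K$, where $A_j$ is $[0,\infty)$ or $(-\infty,0]$ for $j\le i$, and $A_j$ is $\{0\}$ or $\R$ for $j>i$. Then $N_m$ counts orthants and $N_0$ counts subspaces. To compare $N_i$ with $N_{i-1}$, fix all factors except $A_i$, and put
\[
I=\{x_i : x\in K,\ x_j\in A_j\text{ for all } j\ne i\}.
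\]
The product meets $K$ exactly when $A_i$ meets $I$. The number of choices of $A_i$ that do so is:
\begin{center}
\begin{tabular}{lcc}
\toprule
 & among $[0,\infty)$, $(-\infty,0]$ & among $\{0\}$, $\R$\\
\midrule
$I$ is empty & 0 & 0\\
$I$ contains $0$ & 2 & 2\\
$I$ misses $0$ and has points of one sign & 1 & 1\\
$I$ misses $0$ and has points of both signs & 2 & 1\\
\bottomrule
\end{tabular}
\end{center}
Summing over the other factors gives $N_i\ge N_{i-1}$. If $K$ is convex, then $I$ is an interval, so the last row does not occur and $N_i=N_{i-1}$.
\end{proof}

\subsection{Shattering-extremal systems}

For $K\subseteq\R^E$, let $\s(K)=\{\sigma : K\text{ meets }O_\sigma\}$. Lawrence's theorem is now a consequence of the count.

\begin{lemma}\label{lem:se}
If $K$ is convex, then
$\ \str(\s(K))=\sstr(\s(K))=\{X\subseteq E : K\text{ meets }L_{E-X}\}$.
\end{lemma}

\begin{proof}
If $X$ is shattered, the projection of $K$ to $\R^X$ is a convex set that meets all $2^{|X|}$ orthants. By Theorem~\ref{thm:count} it meets all $2^{|X|}$ coordinate subspaces, including $\{0\}$. So some $x\in K$ vanishes on $X$. Given such an $x$, choose signs on $E-X$ that agree with $x$ wherever $x$ is nonzero. The orthant of every extension of these signs contains $x$, so $X$ is strongly shattered, and therefore shattered.
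\end{proof}

\section{Flow and distance}\label{sec:main}

Let $G=(V,E)$ be a graph. Subgraphs keep all the vertices, and $G_Y$ is the one with edge set $Y$. In a subgraph, an edge may be used in either direction. Fix a reference direction for each edge. An orientation is then a vector $\sigma\in\{-1,1\}^E$, with $\sigma_e=1$ for the reference direction. Fix also vertices $s\neq t$, capacities $c_e\ge0$, lengths $\ell_e\ge0$, and real numbers $w$ and $d$.

\begin{theorem}[Kozma and Moran~\cite{km}]\label{thm:main}
Let $P$ be either of the properties ``there is an $s$-$t$ flow of size at least $w$'' and ``the distance from $s$ to $t$ is at most $d$''. Let $\s_P$ be the system of orientations of $G$ that satisfy $P$. Then:
\begin{enumerate}[(i)]
\item $|\s_P|$ is the number of subgraphs of $G$ that satisfy $P$.
\item $\str(\s_P)=\sstr(\s_P)=\{X\subseteq E : G_{E-X}\text{ satisfies }P\}$. In particular, $\s_P$ is $SE$.
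\end{enumerate}
\end{theorem}

Say that $K\subseteq\R^E$ \emph{represents} $P$ if, for all $\sigma$ and $Y$,
\[
\sigma\text{ satisfies }P\iff K\text{ meets }O_\sigma,
\qquad
G_Y\text{ satisfies }P\iff K\text{ meets }L_Y .
\]
If $K$ is convex and represents $P$, then (i) is Theorem~\ref{thm:count} and (ii) is Lemma~\ref{lem:se}. It remains to write down $K$.

We read $x\in\R^E$ as sending $|x_e|$ units along $e$, in the reference direction if $x_e>0$ and against it if $x_e<0$. Let $D(x)$ be the digraph on $V$ formed by the edges with $x_e\ne0$, directed in this way. Thus $x\in O_\sigma$ means that $D(x)$ is contained in the orientation $\sigma$, and $x\in L_Y$ means that $D(x)$ uses only edges of $Y$. The net outflow at $v$, written $\partial x(v)$, is a linear function of $x$.

\subsection{Flow}\label{sec:flow}

The set
\[
K_{\rm flow}=\{x : |x_e|\le c_e\text{ for all }e,\quad \partial x(v)=0\text{ for }v\ne s,t,\quad \partial x(s)\ge w\}
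\]
is convex. By the definition of a flow, its points in $O_\sigma$ are the flows of size at least $w$ in $\sigma$, and its points in $L_Y$ are the flows of size at least $w$ in $G_Y$. (Opposite amounts on an undirected edge cancel.) This proves Theorem~\ref{thm:main} for flows. \qed

\subsection{Distance}\label{sec:distance}

Here we take the unit flows of cost at most $d$, which also form a convex set:
\[
K_{\rm dist}=\Big\{x\in[-1,1]^E : \partial x=\mathbf 1_s-\mathbf 1_t,\quad \sum_e\ell_e|x_e|\le d\Big\}.
\]
One unit sent along an $s$-$t$ path of length at most $d$ is a point of $K_{\rm dist}$. Conversely, if $x\in K_{\rm dist}$, then $D(x)$ contains such a path. Indeed, let $\pi(v)$ be the minimum of $d+1$ and the distance from $s$ to $v$ in $D(x)$. Then $\pi(s)=0$, and $\pi$ rises by at most $\ell_e$ along each arc $e$ of $D(x)$. Hence
\[
\pi(t)=\sum_{e=(u,v)\in D(x)}|x_e|\,\big(\pi(v)-\pi(u)\big)\le\sum_e\ell_e|x_e|\le d .
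\]
So $K_{\rm dist}$ represents the distance property, and the proof of Theorem~\ref{thm:main} is complete. \qed

\subsection{Further examples}

Any convex constraint may be added. For instance, Theorem~\ref{thm:main} holds for flows of size at least $w$ that also obey a budget $\sum_e\ell_e|x_e|\le d$.

Taking $c\equiv1$ and $w=k$ gives the identity for $k$ edge-disjoint $s$-$t$ paths. Adding the constraints $\sum_{e\ni v}|x_e|\le2$ for $v\ne s,t$ gives it for internally vertex-disjoint paths. The translation from flows to paths uses the integrality theorem~\cite{ff}: a network with integer capacities on its arcs and vertices has an integral maximum flow.

The statement of~\cite{km} about edge flips needs only a line segment.

\begin{proposition}
If $\sigma,\tau\in\s_P$ differ on $r$ edges, then $r$ single-edge flips lead from $\sigma$ to $\tau$ without leaving $\s_P$.
\end{proposition}

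\begin{proof}
Let $K$ be a convex set that represents $P$. Pick $x\in K\cap O_\sigma$ and $y\in K\cap O_\tau$, and put $z(\lambda)=(1-\lambda)x+\lambda y\in K$ for $0\le\lambda\le1$. If $\sigma_e=\tau_e$, then $\sigma_ez_e(\lambda)\ge0$ throughout. Otherwise $\sigma_ez_e(\lambda)$ is non-increasing and vanishes at some $\lambda_e\in[0,1]$. Flip the latter edges in order of $\lambda_e$. Just after $e$ is flipped, the current orthant contains $z(\lambda_e)$.
\end{proof}

\section{Further results}

\subsection{Inequalities}

The principal inequalities of~\cite{km} are the non-convex case of Theorem~\ref{thm:count}.

\begin{theorem}[\cite{km}]\label{thm:ineq}
Let $G$ be a graph and let $k\ge1$.
\begin{enumerate}[(i)]
\item Let $Q$ be a property of digraphs that is preserved by adding arcs. Then $G$ has at least as many orientations satisfying $Q$ as it has subgraphs that can be oriented to satisfy $Q$.
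\item $G$ has at most as many $k$-arc-strong orientations as $k$-edge-connected subgraphs.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $K=\{x : D(x)\text{ satisfies }Q\}$. If $G_Y$ can be oriented to satisfy $Q$, then $K$ meets $L_Y$. If $K$ meets $O_\sigma$, then $\sigma$ satisfies $Q$. Apply Theorem~\ref{thm:count}.

(ii) Let $K$ consist of those $x$ for which there is a set $\emptyset\ne U\subsetneq V$ such that all but at most $k-1$ of the edges between $U$ and $V-U$ appear in $D(x)$, directed into $U$. If $G_Y$ is not $k$-edge-connected, some cut has at most $k-1$ edges in $Y$, and directing its other edges into one side shows that $K$ meets $L_{E-Y}$. If $K$ meets $O_\sigma$, then at most $k-1$ arcs of $\sigma$ leave some such $U$, so $\sigma$ is not $k$-arc-strong. Apply Theorem~\ref{thm:count} and subtract both counts from $2^m$.
\end{proof}

When $Q$ is ``contains a directed cycle'' or ``contains a copy of $\vec H$'', part (i) gives the bounds of~\cite{km} on acyclic and on $\vec H$-free orientations. Nash-Williams' theorem~\cite{nw} states that every $2k$-edge-connected graph has a $k$-arc-strong orientation. With it, (i) shows that there are at least as many $k$-arc-strong orientations as $2k$-edge-connected subgraphs. This bound implies Nash-Williams' theorem, and we rely on that theorem exactly as~\cite{km} does.

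The Sandwich Theorem is recovered in the same way.

\begin{proposition}[\cite{pajor,br,dress}]
Every system satisfies $|\sstr(\s)|\le|\s|\le|\str(\s)|$.
\end{proposition}

\begin{proof}
Let $K$ be the set of points that lie in no orthant $O_\sigma$ with $\sigma\notin\s$. Then $\s(K)=\s$. If $X$ is strongly shattered, the witnessing signs on $E-X$, padded with zeros, form a point of $K\cap L_{E-X}$. So Theorem~\ref{thm:count} gives the first inequality. For the second, apply the first to the complement of $\s$, which strongly shatters $E-X$ exactly when $\s$ does not shatter $X$.
\end{proof}

\subsection{A bijection}

Kozma and Moran ask for natural maps behind their counting results. The map of~\cite{ef} treats unit capacities and depends on an ordering of the edges. The following one applies to any nonempty compact convex set, in particular to $K_{\rm flow}$ and $K_{\rm dist}$ when they are nonempty. It needs no ordering, and its proof does not use Theorem~\ref{thm:count}.

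Fix $\varepsilon>0$. Given $Y\subseteq E$, let $y$ be the unique minimizer over $K$ of the \emph{energy}
\[
f_Y(x)=\varepsilon\|x\|^2+\sum_{e\notin Y}x_e^2=\varepsilon\|x\|^2+\dist(x,L_Y)^2 .
\]
Define $\Phi(Y)$ by orienting the edges of $Y$ \emph{along} $y$ and all other edges \emph{against} $y$. Formally, $\Phi(Y)_e=\rho_e$ for $e\in Y$ and $\Phi(Y)_e=-\rho_e$ for $e\notin Y$, where $\rho_e=1$ if $y_e\ge0$ and $\rho_e=-1$ otherwise.

\begin{theorem}
Let $K$ be nonempty, compact and convex. Then $\Phi$ is a bijection from the subsets of $E$ to $\{-1,1\}^E$. If $\varepsilon$ is small enough, then $K$ meets $L_Y$ if and only if it meets $O_{\Phi(Y)}$.
\end{theorem}

\begin{proof}
Let $\sigma=\Phi(Y)$, and put
\[
f_\sigma(x)=\varepsilon\|x\|^2+\sum_e\min(\sigma_ex_e,0)^2=\varepsilon\|x\|^2+\dist(x,O_\sigma)^2 .
\]
Both $f_Y$ and $f_\sigma$ are differentiable and strictly convex. They have the same value and gradient at $y$: if $y_e\ne0$, their terms in $x_e$ coincide near $y$, and if $y_e=0$, both terms vanish there with their derivatives. A point $y\in K$ minimizes such a function $f$ over $K$ exactly when $\langle\nabla f(y),x-y\rangle\ge0$ for all $x\in K$. Hence $y$ is also the unique minimizer of $f_\sigma$. So $\sigma$ determines $y$, and with it $Y=\{e:\sigma_e=\rho_e\}$. Thus $\Phi$ is injective, and so bijective.

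By compactness, there is $\delta>0$ such that $K$ is at distance at least $\delta$ from every orthant and coordinate subspace that it misses. Suppose that $\varepsilon\max_{x\in K}\|x\|^2<\delta^2$. Then $K$ meets $L_Y$ if and only if $f_Y(y)<\delta^2$, and it meets $O_\sigma$ if and only if $f_\sigma(y)<\delta^2$. These two values are equal.
\end{proof}

In electrical terms, a subgraph is a network of good and bad resistors, an orientation is a network of leaky diodes, and $\Phi$ exchanges one for the other without changing the current. The use of a regularized strictly convex program is related to the construction of unique sink orientations by G\"artner and Schurr~\cite{gs}.

\subsection{Discussion}\label{sec:discussion}

The proof in~\cite{km} needs both halves of the Sandwich Theorem and, for each property, two inclusions between set families, one of which rests on a min-max theorem. Here a single pass through the coordinates takes the place of all of these. For flows, the only fact about networks that is used is that the constraints are convex. For distances, one inequality is added, to extract a path from a unit flow.

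The proof in~\cite{ef} follows a minimum-cost flow through the process. It needs the integrality theorem, an assumption excluding ties, two exchange lemmas, and a case analysis showing that two maps are mutually inverse. In return it yields a polynomial-time map that preserves this flow, which Theorem~\ref{thm:count} does not. For Theorem~\ref{thm:main}, however, no flow has to be followed: it is enough that the possible values on one edge form an interval. This also gives real capacities and shattering-extremality, which~\cite{ef} does not treat.

\section{Conclusion and further work}

The flow and distance theorems of Kozma and Moran are instances of one count for convex sets, and their principal inequalities are what remains of that count without convexity. Lawrence~\cite{law} showed that some $SE$ systems are not of the form $\s(K)$ with $K$ convex. It would be interesting to know whether such a system arises from a natural connectivity property of orientations.

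\end{document}
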